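\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Universal unitary connections]{The optimal local dimension in the Narasimhan--Ramanan theorem for unitary connections}
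\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$. We prove that every real analytic $U(k)$-connection in $n$ variables is locally induced from the canonical connection over the Grassmannian of $k$-planes in $\C^N$ if and only if $2kN\geq (n+1)k^2+n-1$. For connections with general curvature the condition is $2kN\geq(n+1)k^2$. We also determine the optimal local dimension for smooth connections up to $\lfloor k/2\rfloor+1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $V_k(\C^N)$ be the Stiefel manifold of complex $N\times k$ matrices $f$ with $f^*f=1$. It is a principal $U(k)$-bundle over the Grassmannian, and $f^*df$ is its \emph{canonical connection}. In 1961 Narasimhan and Ramanan~\cite{NR} showed that this connection is universal: every $U(k)$-connection over an $n$-manifold is a pullback of it if $N\geq (n+1)(2n+1)k^3$. Their theorem is the gauge theoretic counterpart of Nash's embedding theorem, and it allows one to describe gauge fields by projectors~\cite{DG}. The size of $N$, for the unitary and other classical groups, was later studied by Schlafly~\cite{S1}, and by Gromov~\cite{G1} and D'Ambra~\cite{D1,D2} by means of Nash's implicit function theorem.

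For isometric embeddings, the basic sharp result is local. It is the theorem of Janet~\cite{J} and Cartan~\cite{C} on analytic metrics. The local problem for connections was taken up by Schlafly~\cite{S2} in 1982, who gave conditions on $N$ for local universality (see also~\cite{MT} for $k=1$). As far as we know, the optimal value of $N$ has not been determined in general. The purpose of this paper is to find it for analytic unitary connections.

By a \emph{connection} we mean a germ at $0\in\R^n$ of a one-form $A=\sum A_i\,dx_i$ with values in the Lie algebra $\fu(k)$. We say that $A$ is \emph{induced in $\C^N$} if
\begin{equation}\label{eq:main}
A=f^*df
\end{equation}
for some germ $f\colon(\R^n,0)\to V_k(\C^N)$. This property is invariant under gauge transformations. Let $N(n,k)$ be the least $N$ such that every analytic connection is induced in $\C^N$ by an analytic map. Define $N^\infty(n,k)$ in the same way, with smooth connections and smooth maps.

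The system~\eqref{eq:main} has $nk^2$ equations and $2Nk-k^2$ unknown functions. Thus the expected value of $N(n,k)$ is
\[
N_0(n,k)=\left\lceil \frac{(n+1)k}{2}\right\rceil .
\]
In the Janet--Cartan theorem the analogous count gives the right answer. Our main result shows that for connections a correction term is needed.

\begin{theorem}\label{th:main}
Let $n\geq3$ and $k\geq1$. Then
\[
N(n,k)=\left\lceil \frac{(n+1)k}{2}+\frac{n-1}{2k}\right\rceil .
\]
If $N$ is smaller than this number, then some connection with polynomial coefficients is not induced in $\C^N$ by any smooth map.
\end{theorem}

In particular, for $n\geq 3$ we have $N(n,k)=N_0(n,k)$ if and only if $n$ is even, $k$ is odd and $k\geq n-1$. On four-dimensional space-time, for instance, the groups $U(1)$, $U(2)$, $U(3)$, $U(4)$ require $N=4,6,8,11$, while the expected values are $3,5,8,10$. For $(n,k)=(3,1)$ the discrepancy reflects the known failure of Clebsch variables at zeros of the vorticity~\cite{GH}. The cases $n\leq 2$ are elementary (Remark~\ref{rem:small}).

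Combining the proof with the Nash--Gromov implicit function theorem, we obtain the following:

\begin{corollary}\label{cor:smooth}
If $n\geq3$, then $N(n,k)\leq N^\infty(n,k)\leq N(n+1,k)$.
\end{corollary}

The two bounds differ by at most $\lfloor k/2\rfloor+1$. Hence, for fixed $k$, the ratio $N^\infty(n,k)/n$ tends to $(k+1/k)/2$ and not to $k/2$. Since every germ extends to a smooth connection on any $n$-manifold, the lower bound also holds for the global problem.

The correction term is caused by special values of the curvature:

\begin{theorem}\label{th:generic}
Let $n\geq3$. There is a non-empty Zariski open subset $\Omega$ of $\Lambda^2(\R^n)^*\otimes\fu(k)$ such that every analytic connection whose curvature at $0$ lies in $\Omega$ is induced in $\C^{N_0(n,k)}$ by an analytic map. If $N<N_0(n,k)$, then for large $t$ the $t$-jets of the connections induced in $\C^N$ lie in a proper algebraic subset.
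\end{theorem}

The last assertion is just the classical parameter count, and we claim no novelty for it.

In Section~\ref{sec:reduction} we reduce the existence statements to linear algebra, by an induction on the number of variables modelled on Janet's proof. What is needed is an $m$-tuple of $c\times k$ matrices, with $m=n-1$ and $c=N-k$, that is \emph{regular} and \emph{isotropic} for the curvature form of the canonical connection. These notions come from Gromov's theory of horizontal submanifolds, and so does the necessary condition
\begin{equation}\label{eq:ineq}
2ck\geq m(k^2+1),
\end{equation}
see~\cite{G1} and~\cite[\S4.2]{G2}. For a generic curvature form such an inequality is also sufficient, but our form is very far from generic. The evident regular isotropic tuple has $c=mk$, which gives only $N(n,k)\leq nk$. We prove that~\eqref{eq:ineq} is sufficient for all $m\geq2$ by establishing the following claims:
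\begin{itemize}
\item[(i)] One can pass from $(m,c)$ to $(m+2,c+k)$ as long as a certain alternating form attached to the tuple is non-zero, and the rank of this form drops by at most two.
\item[(ii)] For $m=2$ and $m=3$ there are tuples with the least possible $c$ for which this rank is as large as possible.
\end{itemize}
Claim (i) and the case $m=2$ are proved in Section~\ref{sec:gluing}. The case $m=3$ is proved in Section~\ref{sec:upper}. Splitting a maximal rank statement along a direct sum, and proving it by two-step induction with auxiliary statements, are techniques that have been used for secant varieties in~\cite{AOP,AB}.

The failure of~\eqref{eq:ineq} does not by itself give a lower bound, because a solution of~\eqref{eq:main} may be arbitrarily degenerate. In Section~\ref{sec:lower} we exclude all solutions by studying connections that vanish to high order. Section~\ref{sec:smooth} deals with the smooth case. The orthogonal and symplectic groups are not treated here.

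\section{Reduction Theorem}\label{sec:reduction}

Let $N=k+c$. We denote by $H_c$ the space of complex $c\times k$ matrices, viewed as a real vector space of dimension $2ck$. For $u,v\in H_c$ let
\[
\omega(u,v)=u^*v-v^*u\in\fu(k).
\]

\begin{definition}\label{def:regular}
Let $B=(B_1,\dots,B_m)\in H_c^m$ and let
\[
L_B\colon H_c\to\fu(k)^m,\qquad L_B(u)=\bigl(\omega(B_1,u),\dots,\omega(B_m,u)\bigr).
\]
We say that $B$ is \emph{regular} if $L_B$ is surjective. The \emph{polar space} of $B$ is $P(B)=\ker L_B$. The \emph{curvature} of $B$ is $\kappa(B)=(\omega(B_i,B_j))_{i<j}$, and $B$ is \emph{isotropic} if $\kappa(B)=0$.
\end{definition}

Note that regularity is a Zariski open condition and is inherited by subtuples.

Let $f$ be a germ of a map to $V_k(\C^N)$ and let $A=f^*df$. Complete $f$ to a unitary matrix $(f,f_\perp)$. We always take $f_\perp$ to be an analytic function of the point $f$, defined near $f(0)$. Let $B_i=f_\perp^*\partial_if$, so that $\partial_if=fA_i+f_\perp B_i$. Since $\partial_iA_j-\partial_jA_i=\partial_if^*\partial_jf-\partial_jf^*\partial_if$, the curvature of $A$ is
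\begin{equation}\label{eq:curv}
F_{ij}:=\partial_iA_j-\partial_jA_i+[A_i,A_j]=\omega(B_i,B_j).
\end{equation}
A variation of $f$ has the form $\dot f=f\varphi+f_\perp u$, where $\varphi$ and $u$ take values in $\fu(k)$ and $H_c$ respectively. From $\dot A_i=\partial_i(f^*\dot f)+\dot f^*\partial_if-\partial_if^*\dot f$ we get
\begin{equation}\label{eq:lin}
\dot A=\nabla\varphi-L_B(u),\qquad\text{where }(\nabla\varphi)_i=\partial_i\varphi+[A_i,\varphi].
\end{equation}

Fix Euclidean structures on $H_c$ and $\fu(k)$. If $B$ is regular, then $L_B^\dagger=L_B^T(L_BL_B^T)^{-1}$ is a right inverse of $L_B$ that depends rationally on $B$. For $b\in H_c$ and $\Phi\in\fu(k)^m$ let
\[
\Psi_b(B;\Phi)=b+L_B^\dagger(\Phi-L_Bb).
\]
This is a solution $u$ of $L_Bu=\Phi$, and it equals $b$ if $b$ is a solution. For the empty tuple we have $\Psi_b=b$.

\begin{theorem}\label{th:reduction}
Let $A$ be an analytic connection with curvature $F$. Suppose that $(b_1,\dots,b_n)\in H_c^n$ has curvature $F(0)$ and that $(b_1,\dots,b_{n-1})$ is regular. Then $A$ is induced in $\C^{k+c}$ by an analytic map with $B_i(0)=b_i$ for all $i$.
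\end{theorem}

\begin{proof}
By induction on $j$, we construct $f$ on the coordinate subspace $\R^j$ so that it induces the restriction of $A$ and $B_i(0)=b_i$ for $i\leq j$. For $j=0$ we choose any point. Suppose that $f$ is given on $\R^{j-1}$, and consider the equation
\[
\partial_jf=fA_j+f_\perp\,\Psi_{b_j}\bigl((f_\perp^*\partial_if)_{i<j};(F_{ij})_{i<j}\bigr).
\]
The right hand side is tangent to $V_k(\C^N)$ at $f$. It is analytic near the initial data, because $(b_1,\dots,b_{j-1})$ is regular. Hence the Cauchy--Kovalevskaya theorem, applied in a chart of $V_k(\C^N)$, extends $f$ to a solution on $\R^j$. This solution has $B_j(0)=b_j$.

Let $A'=f^*df$ and let $F'$ be its curvature. The equation and~\eqref{eq:curv} give $A'_j=A_j$ and $F'_{ij}=F_{ij}$ for $i<j$. Therefore $\partial_j(A_i'-A_i)=[A'_i-A_i,A_j]$ for $i<j$. Since $A'_i-A_i$ vanishes for $x_j=0$, it vanishes identically.
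\end{proof}

Note that, once $b_1,\dots,b_{n-1}$ have been found, a suitable $b_n$ exists by regularity.

\begin{lemma}\label{lem:curvature}
Let $b\in H_c^m$ be regular.
\begin{itemize}
\item[(i)] Every $F$ in a non-empty Zariski open subset of $\Lambda^2(\R^m)^*\otimes\fu(k)$ is the curvature of a regular $m$-tuple in $H_c$.
\item[(ii)] If $b$ is isotropic, then this holds for every $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $B_j(F)=\Psi_{b_j}\bigl((B_i(F))_{i<j};(F_{ij})_{i<j}\bigr)$ recursively. These are rational functions of $F$, which are defined at $F=\kappa(b)$ and take the values $b_j$ there. Thus, on a Zariski open neighborhood of $\kappa(b)$, the tuple $B(F)$ is defined, is regular and has curvature $F$. This proves (i). If $\kappa(b)=0$, then this neighborhood contains $0$, and (ii) follows from $\kappa(tB)=t^2\kappa(B)$.
\end{proof}

\begin{corollary}\label{cor:reduction}
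If $H_c$ contains a regular isotropic $(n-1)$-tuple, then $N(n,k)\leq k+c$.
\end{corollary}

\begin{remark}\label{rem:small}
Clearly $N(1,k)=k$. The identity matrix is a regular isotropic $1$-tuple in $H_k$, so $N(2,k)\leq2k$. If $c<k$, then $B_1(0)w=0$ for some $w\neq0$, and hence $w^*F_{12}(0)w=0$. This is impossible if $F_{12}(0)$ is a non-zero scalar matrix. Thus $N(2,k)=2k$.
\end{remark}

\section{Gluing Theorem}\label{sec:gluing}

Let $W_c$ be the complex vector space of pairs $(X,Y)$, where $X$ is a $c\times k$ matrix and $Y$ is a $k\times c$ matrix. The map $u\mapsto(u,u^*)$ identifies $W_c$ with the complexification of $H_c$, and $\omega$ extends to the form
\[
\omega\bigl((X,Y),(X',Y')\bigr)=YX'-Y'X
\]
with values in the space $M_k$ of complex $k\times k$ matrices. We use the terms of Definition~\ref{def:regular} for any complex vector space with an alternating $M_k$-valued form. We write $e_a$ for the standard basis vectors and $E_{b,a}$ for the matrix unit sending $e_a$ to $e_b$.

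\begin{lemma}\label{lem:real}
If $W_c$ contains a regular (resp.\ regular isotropic) $m$-tuple, then so does $H_c$.
\end{lemma}

\begin{proof}
The first statement holds because $H_c^m$ is Zariski dense in $W_c^m$. Let $\Sigma_m$ be the variety of regular isotropic $m$-tuples in $W_c$. We show by induction that its real points are Zariski dense. This is clear for $m=0$. The polar spaces form a vector bundle over $\Sigma_{m-1}$, and $\Sigma_m$ is open in its total space. By induction, the union of the fibers over the real points is dense. Each such fiber is a linear space defined over $\R$, so its real points are dense in it.
\end{proof}

Given a row vector $\alpha$ and a column vector $\beta$ of length $k$, the form $\alpha\,\omega\,\beta$ is a scalar alternating form.

\begin{definition}
Fix $k$. We say that \emph{$I(m,c;r)$ is true} if there are a regular isotropic $m$-tuple $B$ in $W_c$ and vectors $\alpha,\beta$ such that the restriction of $\alpha\,\omega\,\beta$ to $P(B)$ has rank at least $2r$. We write $I(m,c)$ for $I(m,c;0)$.
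\end{definition}

\begin{remark}\label{rem:easy}
We will use the following facts.
\begin{itemize}
\item[(i)] The space $W_{c+c'}$ is the orthogonal direct sum of $W_c$ and $W_{c'}$. Placing one regular tuple in each summand gives a regular tuple. Hence $I(m,c)$ and $I(m',c')$ imply $I(m+m',c+c')$. Taking $m'=0$, we see that $I(m,c)$ implies $I(m,c+1)$.
\item[(ii)] For invertible $h,h'\in M_k$, the automorphism $(X,Y)\mapsto(Xh,h'Y)$ of $W_c$ pulls $\omega$ back to $h'\omega h$. It preserves regularity and isotropy.
\item[(iii)] If a scalar alternating form vanishes on an $r$-dimensional subspace that meets its radical trivially, then its rank is at least $2r$.
\end{itemize}
\end{remark}

\begin{example}\label{ex:cauchy}
We construct a regular pair in $W_k$ whose curvature has rank one. Let $\Lambda=\diag(\lambda_a)$ and $\Lambda'=\diag(\lambda'_b)$, where the $2k$ diagonal entries are distinct and non-zero. The Cauchy matrix $Q$ with entries $Q_{b,a}=1/(\lambda_a-\lambda'_b)$ is invertible, and
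\begin{equation}\label{eq:cauchy}
Q\Lambda-\Lambda'Q=\mathbf 1\mathbf 1^T,
\end{equation}
where $\mathbf 1$ is the column of ones. Let $G_1=(1,Q)$ and $G_2=(\Lambda,\Lambda'Q)$. Then $\omega(G_1,G_2)=\mathbf 1\mathbf 1^T$. If $(X,Y)$ is in the polar space, then $Y=QX$ and $\Lambda'Y=Y\Lambda$, so $X=Y=0$. Since $\dim W_k=2k^2$, the pair is regular.
\end{example}

\begin{theorem}\label{th:gluing}
Let $r\geq1$. If $I(m,c;r)$ is true, then $I(m+2,c+k;r-1)$ is true.
\end{theorem}

\begin{proof}
Let $B,\alpha,\beta$ be as in the definition and let $P=P(B)$. By Remark~\ref{rem:easy}~(ii), we may assume that $\alpha\,\omega\,\beta$ is the entry $\omega_{11}$. Choose $v_1,v_2\in P$ with $\omega_{11}(v_1,v_2)=1$, and let $P'\subset P$ be their orthogonal complement with respect to $\omega_{11}$. Then $\omega_{11}$ has rank at least $2r-2$ on $P'$. By Example~\ref{ex:cauchy} and Remark~\ref{rem:easy}~(ii), there is a regular pair $(G_1',G_2')$ in $W_k$ with curvature $-E_{1,1}$.

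Let $h_t=\diag(1,t,\dots,t)$, and give $W_c\oplus W_k$ the form
\[
\Omega_t=(h_t\,\omega\, h_t)\oplus\omega .
\]
We first work in the subspace $P\oplus W_k$. Since $h_0\,\omega\, h_0=\omega_{11}E_{1,1}$, the vectors $w_i=(v_i,G'_i)$ form a regular isotropic pair for $\Omega_0$. Their polar space contains $P'$.

The map $\Omega_0(w_1,\cdot)\colon P\oplus W_k\to M_k$ is surjective. Hence for small $t$ we can choose $w_2(t)\in P\oplus W_k$, depending continuously on $t$, with $w_2(0)=w_2$ and $\Omega_t(w_1,w_2(t))=0$. The pair $(w_1,w_2(t))$ remains regular in $P\oplus W_k$, so its polar space $P_t\subset P\oplus W_k$ varies continuously. By semicontinuity, the $(1,1)$ entry of $\Omega_t$ has rank at least $2r-2$ on $P_t$.

Now fix a small $t\neq0$. Then $(W_c\oplus W_k,\Omega_t)$ is isomorphic to $(W_{c+k},\omega)$. In this space $B$ is regular and isotropic, with polar space $P\oplus W_k$. Since $(w_1,w_2(t))$ is regular and isotropic in that polar space, the tuple $(B_1,\dots,B_m,w_1,w_2(t))$ is regular and isotropic. Its polar space is $P_t$, which completes the proof.
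\end{proof}

The next two examples will be needed in Section~\ref{sec:upper}.

\begin{example}\label{ex:pair}
We prove that $I(2,k+1;k-1)$ is true. Keep the notation of Example~\ref{ex:cauchy}. In $W_k\oplus W_1$ let
\[
B_1=G_1\oplus(\mathbf 1^T,0),\qquad B_2=G_2\oplus(0,\mathbf 1).
\]
This pair is regular and isotropic. For diagonal matrices $\Delta$ and $\Gamma$, equation~\eqref{eq:cauchy} shows that
\[
u_\Delta=(\Delta,Q\Delta)\oplus(\mathbf 1^T\Delta,0),\qquad
v_\Gamma=(Q^{-1}\Gamma Q\Lambda,\Lambda'\Gamma Q)\oplus(0,\Gamma\mathbf 1)
\]
lie in $P(B)$, and that
\[
\omega(u_\Delta,u_{\Delta'})=0,\qquad
\omega(u_\Delta,v_\Gamma)=Q\Delta Q^{-1}\Gamma Q\Lambda-\Gamma Q\Lambda\Delta .
\]
Let $\alpha=\mathbf 1^TQ^{-1}$ and $\beta=e_1$. If $\Delta e_1=0$, then
\[
\alpha\,\omega(u_\Delta,v_\Gamma)\,\beta=\lambda_1(\mathbf 1^T\Delta)\,Q^{-1}\Gamma Qe_1 .
\]
No entry of $Qe_1$ is zero, so $Q^{-1}\Gamma Qe_1$ is an arbitrary vector. Thus the $(k-1)$-dimensional space $\{u_\Delta\mid\Delta e_1=0\}$ meets the radical trivially, and Remark~\ref{rem:easy}~(iii) applies.
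\end{example}

\begin{example}\label{ex:triple}
We show that $W_{3k/2}$ contains a regular triple if $k$ is even. First let $k=2$. Choose pairwise independent $v_1,v_2,v_3\in\C^2$ with sum zero, and non-zero rows $\xi_i$ with $\xi_iv_i=0$. Let $X_i=e_i\xi_i$, where $e_i\in\C^3$, and let $Y_i$ be a $2\times3$ matrix with kernel $\C e_i$. If $Y_iX=YX_i$ for all $i$, then $Xv_i\in\C e_i$. These three vectors have sum zero, so $X=0$, and then $Y=0$. Since $\dim W_3=12=3k^2$, the triple is regular. For any even $k$, tensor the $X_i$ and $Y_i$ with the identity matrix of size $k/2$. This replaces $L_B$ by a direct sum of copies of itself.
\end{example}

\section{Analytic connections: Upper Bound}\label{sec:upper}

The goal of this section is to prove that $I(m,c)$ is true whenever $m\geq2$ and~\eqref{eq:ineq} holds. Example~\ref{ex:pair} starts the induction for even $m$. For odd $m$ we need regular isotropic triples, which we obtain from commutators of rank about $k/2$.

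\begin{lemma}\label{lem:model}
Let $K,Z,\Theta\in M_k$, let $C=[K,Z]$ have rank $\rho$, and choose $C^+$ with $CC^+C=C$. Put $\delta(S)=[Z,S]-\Theta[K,S]$. Then $W_{k+\rho}$ contains an isotropic triple whose polar space is isomorphic to
\[
P=\{S\in M_k\mid \im[K,S]\subset\im C,\ \ \delta(S)(\ker C)=0\},
\]
with the form
\begin{equation}\label{eq:form}
\omega(S,S')=[S,S']+\delta(S)C^+[K,S']-\delta(S')C^+[K,S].
\end{equation}
The triple is regular if $\dim P\leq k(2\rho-k)$.
\end{lemma}

\begin{proof}
Write $C=UT$, where $U$ is $k\times\rho$ and $T$ is $\rho\times k$. Then $U$ is injective, $T$ is surjective and $TC^+U=1$. For matrices $S,T',U'$ of the same sizes as $C,T,U$, let
\[
u(S,T',U')=\left(\begin{pmatrix}S\\T'\end{pmatrix},\ \begin{pmatrix}S&U'\end{pmatrix}\right)\in W_{k+\rho}.
\]
We have $\omega(u(S,T',U'),u(S',T'',U''))=[S,S']+U'T''-U''T'$. Hence the triple
\[
B_1=u(1,0,0),\qquad B_2=u(K,0,-U),\qquad B_3=u(Z,T,-\Theta U)
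\]
is isotropic. The polar space of $B_1$ consists of all the vectors $u(S,T',U')$. Such a vector is orthogonal to $B_2$ and $B_3$ if and only if $UT'=[K,S]$ and $U'T=\delta(S)$. These equations can be solved exactly when $S\in P$, and the solution is then unique. Formula~\eqref{eq:form} follows from $U'T''=(U'T)C^+(UT'')$. Finally, $\dim W_{k+\rho}-3k^2=k(2\rho-k)$.
\end{proof}

In the next two proofs rows and columns are indexed by $\Z/k$. The parity of an index is that of its representative in $\{0,\dots,k-1\}$. We let
\[
Ke_a=q_ae_{a+1},
\]
where $q_a=1$ for even $a$, and the $q_a$ with $a$ odd are distinct numbers different from $0$ and $1$. The entries of a commutator with $K$ are
\[
[K,S]_{b+1,a}=q_bS_{b,a}-q_aS_{b+1,a+1}.
\]

\begin{proposition}\label{prop:odd}
If $k\geq3$ is odd, then $I\bigl(3,(3k+1)/2;(k-3)/2\bigr)$ is true.
\end{proposition}

\begin{proof}
Let $k=2j+1$ and $J=\{0,2,\dots,2j-2\}$. We apply Lemma~\ref{lem:model} with $Ze_a=e_{a+2}$ and $\Theta=E_{2,1}$. Then $Ce_a=(q_{a+2}-q_a)e_{a+3}$, which is zero exactly when $a\in J$. Thus $\rho=j+1$, $k+\rho=(3k+1)/2$ and $k(2\rho-k)=k$. The equations of $P$ are
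\begin{align}
S_{b,a}&=q_aS_{b+1,a+1} &&(b\in\{2,4,\dots,2j\}),\label{eq:o1}\\
S_{b,a}&=S_{b+2,a+2} &&(a\in J,\ b\neq0),\label{eq:o2}\\
S_{1,a+1}&=S_{2,a+2} &&(a\in J).\label{eq:o3}
\end{align}
Each equation links two entries of one cyclic diagonal $b-a=d$, with non-zero coefficients. We claim that all the entries of a diagonal are connected by these links.

Equations~\eqref{eq:o1} pair the rows $(2,3),(4,5),\dots,(2j,0)$. So an entry in an odd column is linked to an entry in an even column, unless it lies in row $1$. Let $a_0$ be the column of the entry in row $1$. If $a_0$ is even, then the entry in row $0$ is not in a column of $J$, and~\eqref{eq:o2} connects all the even columns. If $a_0$ is odd, then~\eqref{eq:o2} connects the columns $0,2,\dots,a_0-1$, and it connects the columns $a_0+1,a_0+3,\dots,2j$. The entry in column $2j$ lies in the even row $2j+1-a_0\geq 2$, so~\eqref{eq:o1} links it to column $0$. Moreover,~\eqref{eq:o3} links column $a_0$ to column $a_0+1$. This proves the claim. Hence $\dim P\leq k$, and the triple is regular.

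Let $w(b,a)=q_a$ if $b\in\{2,4,\dots,2j\}$, and let $w(b,a)=1$ otherwise. Let $S^{(d)}$ be the matrix with entries $w(b,a)$ on the diagonal $b-a=d$ and zeros elsewhere. These matrices satisfy~\eqref{eq:o1}--\eqref{eq:o3}, so they form a basis of $P$. Since $w(-2,\cdot)=w(0,\cdot)=1$, row $0$ of $\delta(S^{(d)})$ is zero. By~\eqref{eq:form},
\[
\omega(S^{(d)},S^{(d')})_{0,-2}=[S^{(d)},S^{(d')}]_{0,-2}=
\begin{cases}
w(-d,-2)-w(d-2,-2)&\text{if }d+d'=2,\\
0&\text{otherwise.}
\end{cases}
\]
For $3\leq d\leq 2j$, the indices $-d$ and $d-2$ lie in $\{1,\dots,2j-2\}$ and have opposite parity. The first value is then $\pm(q_{-2}-1)$, which is non-zero because $-2$ is odd. Thus the entry $\omega_{0,-2}$ has rank at least $2j-2=k-3$ on $P$.
\end{proof}

\begin{proposition}\label{prop:even}
If $k$ is even, then $I(3,3k/2+1;k-2)$ is true.
\end{proposition}

\begin{proof}
If $k=2$, apply Lemma~\ref{lem:model} to any two matrices with invertible commutator. Suppose that $k\geq4$. Let $\Theta=0$ and $Ze_a=p_ae_{a+2}$, where $p_{-2}=0$ and $p_a=1$ otherwise. Then $Ce_a=\gamma_ae_{a+3}$ with $\gamma_a=p_aq_{a+2}-q_ap_{a+1}$. This is zero exactly when $a$ is even and $a\neq-2$. Thus $\rho=k/2+1$ and $k(2\rho-k)=2k$. The equations of $P$ are
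\begin{align}
S_{b,a}&=q_aS_{b+1,a+1} &&(b\text{ even},\ b\neq0),\label{eq:e1}\\
S_{b+2,a+2}&=p_bS_{b,a} &&(a\text{ even},\ a\neq-2).\label{eq:e2}
\end{align}
Equations~\eqref{eq:e2} express the even columns in terms of column $0$. Equations~\eqref{eq:e1} express, exactly once, each entry of an odd column outside rows $0$ and $1$ in terms of the even columns. Hence the entries $s_b=S_{b,0}$, together with $S_{0,a}$ and $S_{1,a}$ for odd $a$, are coordinates on $P$. So $\dim P=2k$, and the triple is regular.

Let $\alpha=e_1^T+e_2^T$ and $\beta=e_{-2}+e_{-1}$. Take $C^+e_{a+3}=e_a/\gamma_a$ if $\gamma_a\neq0$, and $C^+e_{a+3}=0$ otherwise. For odd $a$, consider the following linear functions of $S\in P$:
\[
x_a=(SK\beta)_{a+1},\qquad y_a=(S\beta)_a,\qquad z_a=(C^+[K,S]\beta)_a .
\]
Put $q=q_{-1}$. Then $x_a=S_{a+1,-1}+qS_{a+1,0}$ and $y_a=S_{a,-2}+S_{a,-1}$. By~\eqref{eq:e1} and~\eqref{eq:e2},
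\[
\begin{array}{lll}
x_a=q(s_{a+1}+s_{a+2}),&\quad y_a=s_{a+2}&\quad(a\neq\pm1),\\
x_1=q(s_2+s_3),&\quad y_1=s_3+S_{1,-1},&\\
x_{-1}=qs_0+S_{0,-1},&\quad y_{-1}=s_0+s_1.&
\end{array}
\]
Different values of $a$ involve disjoint sets of coordinates, so these $k$ functions are linearly independent. Since $\gamma_{a-2}z_{a-2}=q_ay_a-x_a$, the $k$ functions $y_a,z_a$ are also linearly independent.

Let $P'\subset P$ be spanned by the $k-2$ matrices $E_{0,a}$, $E_{1,a}$ with $a$ odd and $a\neq-1$. Each $E\in P'$ kills $\beta$ and $K\beta$. Thus~\eqref{eq:form} gives
\[
\omega(E,S)\beta=ES\beta+[Z,E]\,C^+[K,S]\beta\qquad(E\in P',\ S\in P).
\]
In particular $\alpha\,\omega\,\beta$ vanishes on $P'$. For $b\in\{0,1\}$ and odd $a$ we have $[Z,E_{b,a}]=E_{b+2,a}-E_{b,a-2}$, and so
\[
\alpha\,\omega(E_{0,a},S)\,\beta=z_a,\qquad
\alpha\,\omega(E_{1,a},S)\,\beta=y_a-z_{a-2}\qquad(a\neq-1).
\]
These functions of $S$ are linearly independent. Hence $P'$ meets the radical trivially, and the rank is at least $2(k-2)$ by Remark~\ref{rem:easy}~(iii).
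\end{proof}

\begin{theorem}\label{th:tuples}
Let $m\geq2$.
\begin{itemize}
\item[(i)] $H_c$ contains a regular $m$-tuple if and only if $2c\geq mk$.
\item[(ii)] $H_c$ contains a regular isotropic $m$-tuple if and only if $2ck\geq m(k^2+1)$.
\end{itemize}
\end{theorem}

\begin{proof}
The polar space of a regular tuple has dimension $2ck-mk^2$. If the tuple is isotropic, this space contains the $m$ linearly independent vectors $B_i$. So both conditions are necessary. For the converse we may work in $W_c$, by Lemma~\ref{lem:real}.

(i) There is a regular pair in $W_k$ by Example~\ref{ex:cauchy}. There is also a regular triple in $W_{\lceil3k/2\rceil}$. This follows from Example~\ref{ex:triple} if $k$ is even and from Proposition~\ref{prop:odd} if $k\geq3$ is odd; if $k=1$, take the direct sum of a regular pair and a regular $1$-tuple in $W_1$. A direct sum of pairs and at most one triple gives a regular $m$-tuple in $W_{\lceil mk/2\rceil}$.

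(ii) If $k=1$, then $I(m,m)$ follows from $I(1,1)$. Let $k\geq2$. We apply Theorem~\ref{th:gluing} repeatedly to Example~\ref{ex:pair} and to Propositions~\ref{prop:odd} and~\ref{prop:even}. This proves
\begin{itemize}
\item[(a)] $I(m',m'k/2+1)$ for $2\leq m'\leq2k$ with $m'k$ even;
\item[(b)] $I(m',(m'k+1)/2)$ for $3\leq m'\leq k$ with $m'k$ odd.
\end{itemize}
Write $2c=mk+e$, so that the hypothesis reads $m\leq ek$. Suppose that $mk$ is even. Then $e$ is even, and $m$ is a sum of $\lceil m/2k\rceil\leq e/2$ numbers $m'$ as in (a). Thus $I(m,c)$ is true by Remark~\ref{rem:easy}~(i). Suppose that $mk$ is odd. Then $e$ is odd. Use (b) with $m'=\min\{m,k\}$. The remainder $m-m'$ is even and at most $(e-1)k$, so it is either zero or covered by the previous case.
\end{proof}

The upper bound in Theorem~\ref{th:main} follows at once from Theorem~\ref{th:tuples}~(ii) and Corollary~\ref{cor:reduction}.

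\begin{proof}[Proof of Theorem~\ref{th:generic}]
The first assertion follows from Theorem~\ref{th:tuples}~(i) with $m=n-1$, Lemma~\ref{lem:curvature}~(i) and Theorem~\ref{th:reduction}. The $t$-jet of $f^*df$ is a polynomial function of the $(t+1)$-jet of $f$. If $2Nk-k^2<nk^2$, then $(2Nk-k^2)\binom{n+t+1}{n}<nk^2\binom{n+t}{n}$ for large $t$. This gives the second assertion.
\end{proof}

\section{Analytic connections: Lower Bound}\label{sec:lower}

In this section we complete the proof of Theorem~\ref{th:main}. Only flat connections are induced in $\C^k$, so let $c\geq1$. Put $g=k^2$ and $D=2ck$. We assume that
\begin{equation}\label{eq:small}
D\leq(n-1)g+n-2
\end{equation}
and that every polynomial connection is induced in $\C^{k+c}$ by a smooth map. We will derive a contradiction.

Let $\cO=\R[[x_1,\dots,x_n]]$, let $\fm$ be its maximal ideal, and let $h(t)=\dim\cO/\fm^t=\binom{n+t-1}{n}$. We identify $\fu(k)$ with $\R^g$ and $H_c$ with $\R^D$. For an analytic map $f$, we regard $L=L_B$ in~\eqref{eq:lin} as an $ng\times D$ matrix over $\cO$.

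\begin{lemma}\label{lem:sard}
For any integers $1\leq s<t$ there is an analytic map $f$ such that
\begin{gather}
LB_i\in\fm^{s-1}\cO^{ng}\qquad(1\leq i\leq n),\label{eq:flat}\\
\fm^s\cO^{ng}\subset L(\cO^D)+\nabla(\cO^g)+\fm^t\cO^{ng}.\label{eq:onto}
\end{gather}
\end{lemma}

\begin{proof}
The operator $f\mapsto f^*df$ defines a polynomial map $\Phi$ from the real algebraic manifold of $t$-jets of maps $(\R^n,0)\to V_k(\C^{k+c})$ to $(\cO/\fm^t)^{ng}$. By assumption, its image contains $\mathcal A=(\fm^s/\fm^t)^{ng}$. The algebraic set $\Phi^{-1}(\mathcal A)$ is a finite union of smooth submanifolds. By Sard's theorem, it has a point at which the image of $d\Phi$ contains $\mathcal A$. Let $f$ be an analytic map with this jet. Then~\eqref{eq:onto} follows from~\eqref{eq:lin}. The curvature of $f^*df$ vanishes to order at least $s-1$, so~\eqref{eq:flat} follows from~\eqref{eq:curv}.
\end{proof}

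The map $f$ depends on $s$ and $t$. All the estimates below are uniform in $f$.

\begin{lemma}\label{lem:determined}
We have $D>(n-1)g$.
\end{lemma}

\begin{proof}
Let $r=g+1$ and $s=2r+1$, let $t$ be large, and take $f$ as in Lemma~\ref{lem:sard}. We estimate the kernel of $L$ on $(\cO/\fm^t)^D$. If all the $B_i$ have order at least $r$, then the kernel contains every vector of order at least $t-r$. If some $B_i$ has order less than $r$, then by~\eqref{eq:flat} the kernel contains $\psi B_i$ for every polynomial $\psi$ whose terms have degrees in $[t-2r,t-r)$. These vectors are non-zero modulo $\fm^t$ for $\psi\neq0$. In both cases the kernel has dimension at least $rt^{n-1}/(n-1)!+O(t^{n-2})$. Hence~\eqref{eq:onto} gives
\[
ng\bigl(h(t)-h(s)\bigr)\leq Dh(t)+gh(t+1)-\frac{r\,t^{n-1}}{(n-1)!}+O(t^{n-2}).
\]
The right hand side equals $(D+g)h(t)-t^{n-1}/(n-1)!+O(t^{n-2})$. Letting $t\to\infty$, we obtain $D+g>ng$.
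\end{proof}

In the remaining cases the system~\eqref{eq:main} is underdetermined, and we let $s$ grow together with $t$. We first find components in which $L$ vanishes to high order. Then we eliminate $\nabla$ from these components.

Order $\Z^n$ by total degree, breaking ties lexicographically. For $0\neq\psi\in\cO$, let $v(\psi)$ be the least exponent that occurs in $\psi$. Then $v$ extends to a valuation on the fraction field $\cK$ of $\cO$, and the total degree of $v(\psi)$ is the usual order $\ord\psi$. Let $\cR\supset\cO$ be the valuation ring and let $\fn$ be its maximal ideal. The residue field is $\R$, and we denote reduction modulo $\fn$ by a bar. Recall that over a valuation ring every matrix has a Smith normal form, and every finitely generated torsion-free module is free.

\begin{definition}
Let $r\geq1$ be an integer and let $\mu$ be a real number. We say that $f$ is \emph{$(r,\mu)$-degenerate} if there is a surjective $\cR$-linear map $\Pi\colon\cR^{ng}\to\cR^{g+r}$ such that every entry of $\Pi L$ has order at least $\mu$.
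\end{definition}

\begin{lemma}\label{lem:dichotomy}
Let $0<a<1$. If $f$ satisfies~\eqref{eq:flat}, then $f$ is $(g,as)$-degenerate or $(1,(1-a)s-1)$-degenerate.
\end{lemma}

\begin{proof}
Consider $B$ as the map $\cR^n\to\cR^D$ with columns $B_i$. Note that $D\geq n$ by Lemma~\ref{lem:determined}. There are bases $\xi_1,\dots,\xi_n$ of $\cR^n$ and $u_1,\dots,u_D$ of $\cR^D$ such that $B\xi_i=\lambda_iu_i$ with $v(\lambda_1)\leq\dots\leq v(\lambda_n)\leq\infty$.

Suppose that $\ord\lambda_{n-1}\geq as$. View an element $\eta\in\cR^{ng}$ as a linear map $\cR^n\to\cR^g$, and let $\Pi\eta=(\eta(\xi_{n-1}),\eta(\xi_n))$. Since $(Lu)(\xi_i)=\lambda_i\,\omega(u_i,u)$, the map $f$ is $(g,as)$-degenerate.

Suppose that $\ord\lambda_{n-1}<as$. For $i\leq n-1$, the vector $Lu_i=\lambda_i^{-1}LB\xi_i$ has order at least $(1-a)s-1$ by~\eqref{eq:flat}. By~\eqref{eq:small}, the $D-n+1$ vectors $Lu_n,\dots,Lu_D$ span a subspace $V\subset\cK^{ng}$ of codimension at least $g+1$. The module $\cR^{ng}/(V\cap\cR^{ng})$ is free of rank at least $g+1$. Any surjection $\Pi\colon\cR^{ng}\to\cR^{g+1}$ that factors through it has the required property.
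\end{proof}

\begin{proposition}\label{prop:count}
Let $r\geq1$ and $0<\varepsilon<1<\tau\leq2$. Suppose that for infinitely many $s$ there is an $(r,\varepsilon s-1)$-degenerate map satisfying~\eqref{eq:onto} with $t=2s$. Then
\[
r(\tau^n-1)\leq D(\tau-\varepsilon)^n .
\]
\end{proposition}

\begin{proof}
Let $\theta_i=x_i\partial_i$. We have $v(\theta_i\psi)\geq v(\psi)$ for $\psi\in\cO$, and hence for $\psi\in\cK$ by the quotient rule. Since $\cR=\R+\fn$, it follows that $\theta_i\cR\subset\fn$. Thus
\begin{equation}\label{eq:euler}
\theta_i(x^\gamma\psi)\equiv\gamma_i\,x^\gamma\psi \pmod{x^\gamma\fn}\qquad(\psi\in\cR).
\end{equation}
Choose $\ell$, depending only on $n$ and $g$, such that $(g+1)h(\ell+1)>g\,h(\ell+2)$.

Fix $s$, $f$ and $\Pi$ as in the hypothesis. The operators $\sum_{|\nu|\leq\ell}m_\nu\theta^\nu$ from $\cK^{g+r}$ to $\cK$ form a $\cK$-vector space of dimension $(g+r)h(\ell+1)$. Composition with $\Pi\nabla$ maps this space $\cK$-linearly to the space of operators $\cK^g\to\cK$ of order at most $\ell+1$, which has dimension $g\,h(\ell+2)$. So the kernel $\mathcal S$ has dimension greater than $(r-1)h(\ell+1)$.

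The elements of $\mathcal S$ with coefficients in $\cR$ form a direct summand of the free module of all such operators with coefficients in $\cR$. Reduce the coefficients modulo $\fn$, and replace $\theta$ by a variable $\zeta\in\R^n$. We obtain a real vector space of dimension $\dim_{\cK}\mathcal S$, consisting of rows of polynomials in $\zeta$ of degree at most $\ell$. These rows have rank at least $r$ over $\R(\zeta)$. Indeed, otherwise the projection to some $r-1$ coordinates would be injective on them, and the dimension would be at most $(r-1)h(\ell+1)$. Hence there is an operator $M\colon\cK^{g+r}\to\cK^r$, with coefficients in $\cR$, such that
\[
M\Pi\nabla=0
\]
and such that some $r\times r$ minor $\Delta(\zeta)$ of $\overline M(\zeta)$ is a non-zero polynomial. Its degree is at most $r\ell$. Note that neither $M$ nor $\Pi$ decreases orders of vanishing.

Let $t=\lfloor\tau s\rfloor\leq2s$, so that~\eqref{eq:onto} holds for $t$. Let $\cK_t=\{\psi\in\cK\mid\ord\psi\geq t\}$, and let $\mathcal V$ be the image of $M\Pi(\fm^s\cO^{ng})$ in the real vector space $(\cK/\cK_t)^r$. We bound $\dim\mathcal V$ from both sides.

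For $w\in\R^{ng}$, congruence~\eqref{eq:euler} gives
\[
M\Pi(x^\gamma w)\equiv x^\gamma\,\overline M(\gamma)\,\overline\Pi\, w\pmod{x^\gamma\fn}.
\]
If $\Delta(\gamma)\neq0$, then $\overline M(\gamma)\overline\Pi$ has rank $r$. Thus every $\gamma\in\Z_{\geq0}^n$ with $s\leq|\gamma|<t$ and $\Delta(\gamma)\neq0$ gives $r$ elements with leading exponent $\gamma$ and independent leading coefficients. All these elements are linearly independent in $\mathcal V$. The polynomial $\Delta$ has at most $r\ell t^{n-1}$ zeros in $\{0,\dots,t-1\}^n$. Therefore
\[
\dim\mathcal V\geq r(\tau^n-1)\frac{s^n}{n!}+O(s^{n-1}).
\]
On the other hand, applying $M\Pi$ to~\eqref{eq:onto} shows that $\mathcal V$ lies in the image of $M\Pi L(\cO^D)$. The operator $M\Pi L$ sends every vector of order at least $t-\varepsilon s+1$ into $\cK_t^{\,r}$. Hence
\[
\dim\mathcal V\leq D\,h(\lceil t-\varepsilon s+1\rceil)=D(\tau-\varepsilon)^n\frac{s^n}{n!}+O(s^{n-1}).
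\]
Letting $s\to\infty$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
It remains to contradict the assumptions of this section. For each $s$, take $f$ as in Lemma~\ref{lem:sard} with $t=2s$. One of the alternatives of Lemma~\ref{lem:dichotomy} occurs for infinitely many $s$. So, for any $a\in(0,1)$ and $\tau_1,\tau_2\in(1,2]$, Proposition~\ref{prop:count} gives
\begin{equation}\label{eq:alt}
g(\tau_1^n-1)\leq D(\tau_1-a)^n\qquad\text{or}\qquad\tau_2^n-1\leq D(\tau_2-1+a)^n .
\end{equation}

Suppose first that $k=1$. Since $D$ is even, Lemma~\ref{lem:determined} and~\eqref{eq:small} give $n\leq D\leq2n-4$. In particular $n\geq4$. For $a=1/2$ and $\tau_1=\tau_2=3/2$, both inequalities in~\eqref{eq:alt} imply $(3/2)^n\leq2n-3$. This is false for $n=4$, since $81/16>5$, and hence for all $n\geq4$.

Suppose now that $k\geq2$. Let $e=2c-(n-1)k$. By Lemma~\ref{lem:determined} and~\eqref{eq:small}, we have $0<ek\leq n-2$. If $e=1$, then $k$ is odd and $n$ is even. If $e\geq2$, then $2k\leq n-2$. In both cases $n\geq6$ and $k\leq n-3$. Take $a=2/5$, $\tau_1=7/5$ and $\tau_2=11/10$. Then~\eqref{eq:alt} and~\eqref{eq:small} imply
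\[
(7/5)^n\leq n+\frac{n-2}{4}\qquad\text{or}\qquad(11/5)^n-2^n\leq(n-1)(n-3)^2+n-2 .
\]
For $n=6$ these read $7.52\ldots\leq7$ and $49.37\ldots\leq49$, so both are false. When $n\geq6$ is increased by one, the left hand sides are multiplied by at least $7/5$ and $11/5$ respectively, while the right hand sides are multiplied by at most $6/5$ and $32/15$. Thus both inequalities are false for all $n\geq6$. This completes the proof.
\end{proof}

\section{Smooth connections}\label{sec:smooth}

We use the following form of the Nash--Gromov implicit function theorem~\cite[\S\S2.3.1--2.3.2]{G1}. Let $\mathcal D$ be a smooth non-linear differential operator from the sections of a fibration to the sections of a vector bundle. Let $\mathcal U$ be the set of smooth sections that satisfy an open condition on their jets of some fixed order. Suppose that at each $f\in\mathcal U$ the linearization of $\mathcal D$ has a right inverse, given by a linear differential operator of fixed order whose coefficients are smooth functions of a jet of $f$. Then $\mathcal D|_{\mathcal U}$ is an open map for the fine $C^\infty$ topologies.

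\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
The lower bound is contained in Theorem~\ref{th:main}. Let $c=N(n+1,k)-k$. By Theorem~\ref{th:tuples}, there is a regular isotropic $n$-tuple in $H_c$. By Theorem~\ref{th:reduction}, the zero connection is induced on a small ball by a map for which $(B_1,\dots,B_n)$ is regular at every point. This is an open condition on $1$-jets. For maps that satisfy it,~\eqref{eq:lin} shows that $\dot A\mapsto-f_\perp L_B^\dagger\dot A$ is a right inverse of the linearization. Hence all connections on the ball in a fine $C^\infty$ neighborhood of zero are induced in $\C^{k+c}$.

Let $A$ be a smooth connection. Choose a smooth function $\chi$ with compact support in the ball that equals $1$ near $0$. For small $\varepsilon>0$, the connection $\chi(x)\sum\varepsilon A_i(\varepsilon x)\,dx_i$ lies in the above neighborhood. Near $0$ it is the pullback of $A$ by $x\mapsto\varepsilon x$. Thus $A$ is induced in $\C^{k+c}$.
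\end{proof}

Our methods do not give the exact value of $N^\infty(n,k)$ for $k\geq2$.

\begin{question}
Is $N^\infty(n,k)=N(n,k)$ for all $n$ and $k$?
\end{question}

We conclude by observing that the answer is positive for $k=1$. After a gauge transformation, a smooth connection has the form $\sqrt{-1}\sum_{j<n}a_j\,dx_j$ with $a_j(0)=1/n$. It is induced in $\C^n$ by the map with components $\sqrt{a_j}\,e^{\sqrt{-1}\,x_j}$ for $j<n$ and last component $(1-\sum a_j)^{1/2}$. Hence $N^\infty(n,1)=N(n,1)=n$.

\end{document}
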